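\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\e}{\varepsilon}
\newcommand{\al}{\alpha}
\newcommand{\g}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\de}{\delta}
\newcommand{\dv}{\operatorname{div}}

\title[Ergodic MFG of Choquard-type for all exponents]{Ergodic Mean-Field Games of Choquard-type: existence for all exponents, multiplicity and a critical dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

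\begin{abstract}
We study viscous ergodic Mean-Field Games on $\R^N$ with Hamiltonian $\frac1\g|\nabla u|^\g$ and an attractive Riesz interaction of order $\al$. For a coercive potential, we prove that classical solutions of small mass exist for every $\al\in(0,N)$, so also at and beyond the Hardy-Littlewood-Sobolev-critical exponent $N-2\g'$. When $N-2\g'<\al<N-\g'$ we find a second, concentrating, solution for every small mass. For monotone potentials we prove nonexistence results for large masses. Finally, we determine all the exponents for which the system without potential is solvable. At the critical exponent $\al=N-2\g'$ the answer depends on the dimension: solutions exist if and only if $N>(\g')^2$.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about the stationary Mean-Field Games (MFG) system
\begin{equation}\label{mfg}
\begin{cases}
-\Delta u+\frac1\g|\nabla u|^\g+\la=V(x)-K_\al*m\\
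-\Delta m-\dv\big(m|\nabla u|^{\g-2}\nabla u\big)=0\\
\int_{\R^N}m=M,\quad m\ge0
\end{cases}\quad\text{in }\R^N,\qquad K_\al(x)=\frac1{|x|^{N-\al}}.
\end{equation}
The data are $\g>1$, $\al\in(0,N)$, $M>0$ and the potential $V$, and one looks for the triple $(u,m,\la)$. We write $\g'=\g/(\g-1)$. Either $V\equiv0$, or $V$ is locally H\"older continuous and
\begin{equation}\label{V}
C_V^{-1}\big(\max\{|x|-C_V,0\}\big)^b\le V(x)\le C_V(1+|x|)^b\qquad\text{for some }b,C_V>0.
\end{equation}
Whenever we assume \eqref{V}, local H\"older continuity is understood.

Systems of this type go back to Lasry and Lions \cite{LL07} and to Huang, Malham\'e and Caines \cite{HMC}. Each of a continuum of agents steers a diffusion $dX_t=-a_t\,dt+\sqrt2\,dB_t$ and pays the long-run average of $\frac1{\g'}|a_t|^{\g'}+(V-K_\al*m)(X_t)$. In equilibrium $\la$ is the optimal cost, and $m$ is an invariant density of the optimal process. The coupling rewards agents for staying close to each other, so it competes with the noise. If $\g=2$, the function $v=\sqrt m$ solves the Choquard equation
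\begin{equation}\label{cho}
-2\Delta v+(V-\la)v=(K_\al*v^2)v,
\end{equation}
for which we refer to \cite{MVS}. If $\g\ne2$, a reduction to one equation is possible for radial solutions \cite{C15}, but not in general.

A \emph{classical solution} of \eqref{mfg} is a triple with $u\in C^2(\R^N)$, $m\in W^{1,q}(\R^N)$ for all $q\in(1,\infty)$ and $Vm\in L^1(\R^N)$, the second equation being satisfied weakly. We impose no condition on $u$ at infinity.

The study of \eqref{mfg} was started by Bernardini and Cesaroni \cite{BC}, after the works \cite{C16,CC} on local couplings. They singled out the \emph{mass-critical} exponent $N-\g'$ and the \emph{Hardy-Littlewood-Sobolev-critical} exponent $N-2\g'$. Under \eqref{V}, they obtained a solution for every mass if $\al>N-\g'$, and for small masses if $N-2\g'<\al\le N-\g'$. For $V\equiv0$ and $\al<N-2\g'$, they excluded solutions with coercive $u$. They left open the existence of solutions under \eqref{V} when $\al=N-2\g'$, the construction of a min-max solution when $N-2\g'<\al<N-\g'$, and the case $V\equiv0$, $\al\ge N-2\g'$.

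Part of the last problem has since been solved. Bernardini \cite{B} treated $\al>N-\g'$. Kong, Tong, Zeng and Zhou \cite{KTZZ} treated $\al=N-\g'$, and for this exponent they also found the sharp mass below which the energy with coercive $V$ has a minimizer. On bounded domains with Neumann conditions, Kong, Tong and Zeng \cite{KTZ1} constructed local minimizers for $\al\ge N-2\g'$, following \cite{CCV}. In \cite{KTZ2} they obtained mountain-pass solutions for a local coupling and $V\equiv0$, where scaling turns the min-max problem into a minimization. See also \cite{LLWW} for a model with mixed interactions.

Our first result settles the potential-free problem.

\begin{theorem}\label{Tfree}
Let $V\equiv0$. The system \eqref{mfg} has a classical solution for some $M>0$ if and only if
\begin{equation}\label{cond}
\al>N-2\g',\qquad\text{or}\qquad \al=N-2\g'\ \text{ and }\ N>(\g')^2 .
\end{equation}
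If \eqref{cond} holds and $\al\ne N-\g'$, there is a classical solution for every $M>0$. The same statements hold for solutions with $u(x)\to+\infty$ as $|x|\to\infty$, provided the condition $N>(\g')^2$ is replaced by $\g\ge2$.
\end{theorem}

For instance, if $\g=3/2$ and $\al=N-6$, there is no solution in dimensions $7,8,9$, and there are solutions of every mass for $N\ge10$. The solutions come from a $\g'$-Laplace Choquard equation, whose critical case is studied in \cite{SC,CDL}. The main point is the nonexistence for $N\le(\g')^2$. It assumes no symmetry, so no scalar equation is available. We show by reflections that $u$ is asymptotically radial, with a rate, and we deduce a sharp lower bound for the tail of $m$.

For coercive potentials we remove the restriction $\al>N-2\g'$ from the existence theorem of \cite{BC}, and we construct the second solution expected there.

\begin{theorem}\label{Tex}
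Let $V$ satisfy \eqref{V}.
\begin{itemize}
\item[i.] For every $\al\in(0,N)$ there is $M_0=M_0(N,\al,\g,C_V,b)\in(0,+\infty]$ such that \eqref{mfg} has a classical solution for all $M\in(0,M_0)$. If $\al>N-\g'$, then $M_0=+\infty$. If $\al\le N-\g'$, this solution has $\la\ge-1$.
\item[ii.] If $N-2\g'<\al<N-\g'$, there is $M_1\in(0,M_0)$ such that for all $M\in(0,M_1)$ the system has a second classical solution $(u_M,m_M,\la_M)$. It satisfies
\[
\lim_{M\to0}M^{\frac{\g'}{N-\al-\g'}}\la_M=\la_*,\qquad\text{where }\la_*=\la_*(N,\al,\g)<0 .
\]
\end{itemize}
For every classical solution there is $C>0$ such that $|\nabla u|\le C(1+|x|)^{b/\g}$ and $u\ge C^{-1}|x|^{1+b/\g}-C$. Moreover $m>0$, $\sqrt m\in W^{1,2}(\R^N)$, and $m$ and $\nabla m$ decay faster than any power of $|x|$.
\end{theorem}

The interval in ii.\ is the exact range in which, for every $V$, there are solutions with $\la\to-\infty$ as $M\to0$ (Remark \ref{window}). The next theorem concerns the necessity of a bound on the mass. It applies to solutions, and not only to minimizers of the energy.

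\begin{theorem}\label{Tlarge}
Let $V$ satisfy \eqref{V} and let $\al\le N-\g'$. There is $M_2=M_2(N,\al,\g,C_V,b)$ such that the following holds for $M>M_2$.
\begin{itemize}
\item[i.] If $\al\le N-2\g'$ and $V(tx)\ge V(x)$ for all $t\ge1$ and $x\in\R^N$, then \eqref{mfg} has no classical solution.
\item[ii.] If $V$ is radial and nondecreasing, then \eqref{mfg} has no classical solution with $m$ radial and nonincreasing. If in addition $\g=2$, it has no classical solution at all.
\end{itemize}
\end{theorem}

We have not been able to remove the restriction on $m$ in ii.\ when $\g\ne2$ and $N-2\g'<\al\le N-\g'$. We do not claim that the constants $M_0,M_1,M_2$ are optimal.

Theorem \ref{Tex} rests on pointwise bounds for the best response to a bounded coupling, with explicit dependence on its size. They allow us to apply Schauder's theorem in $L^1\cap L^\infty$, where the Hardy-Littlewood-Sobolev exponent plays no role; compare \cite{CG} for time-dependent problems with small coupling. For \eqref{cho} with a harmonic potential, two solutions were found in \cite{Luo}. In our setting the energy is not smooth and $V$ need not be differentiable. We deform paths by the best response map itself, which lowers the energy as in the concave-convex procedure \cite{YR}. An approximate Pohozaev identity keeps the relevant orbits among the almost optimizers of a Gagliardo-Nirenberg inequality. This localization is in the spirit of Byeon and Jeanjean \cite{BJ}.

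Section \ref{sec2} collects the estimates for the system with a frozen coupling. Section \ref{sec3} contains the Pohozaev identity, the nonexistence part of Theorem \ref{Tfree} and the proof of Theorem \ref{Tlarge}. The existence results are proved in Section \ref{sec4}.

From now on we write
\[
p=\g',\qquad s=N-\al,\qquad K=K_\al,\qquad \HH[u]=-\Delta u+\tfrac1\g|\nabla u|^\g,\qquad a_u=|\nabla u|^{\g-2}\nabla u .
\]
The two critical exponents correspond to $s=p$ and $s=2p$. Integrals are over $\R^N$ unless otherwise indicated, and $\|\cdot\|_q$ is the norm of $L^q(\R^N)$. The positive constants $c,C$ may change from one occurrence to the next, and may always depend on $N,\al,\g,C_V,b$. We fix $\chi\in C_c^\infty(B_2)$ equal to $1$ on $B_1$, and set $\chi_R=\chi(\cdot/R)$.

\section{Preliminaries}\label{sec2}

\subsection{The Riesz potential and the kinetic energy}

Let $X=L^1(\R^N)\cap L^\infty(\R^N)$, with the sum of the two norms, and let $\PP$ be the set of probability densities in $X$. For $\rho\in X$ and a fixed $\beta\in(0,\min\{1,\al\})$ we have the standard estimates
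\begin{equation}\label{riesz}
\|K*\rho\|_\infty\le C\|\rho\|_\infty^{s/N}\|\rho\|_1^{1-s/N},\qquad \|K*\rho\|_{C^{0,\beta}(\R^N)}\le C\|\rho\|_X .
\end{equation}
The form $D(\rho,\mu)=\int(K*\rho)\mu$ is a scalar product, and we put $D(\rho)=D(\rho,\rho)$. The Hardy-Littlewood-Sobolev inequality gives (see \cite{LiL})
\begin{equation}\label{hls}
\|K*\rho\|_{\frac{2N}{s}}\le C\|\rho\|_{\frac{2N}{N+\al}},\qquad D(\rho)\le C\|\rho\|^2_{\frac{2N}{N+\al}} .
\end{equation}

The kinetic energy of a nonnegative $\rho\in X$ is
\[
I(\rho)=\inf\Big\{\frac1p\int\rho|a|^p\ :\ \Delta\rho+\dv(\rho a)=0\text{ in the sense of distributions}\Big\}\in[0,+\infty].
\]
It is positively $1$-homogeneous. It is also convex, because $(\rho,w)\mapsto|w|^p\rho^{1-p}$ is convex. Taking $a=-p\nabla\phi/\phi$, we see that $I(\phi^p)<\infty$ for $0\le\phi\in C_c^1(\R^N)$. We can therefore fix $\rho^\circ\in\PP$, supported in $B_1$, with $I(\rho^\circ)<\infty$. The dilations $\rho^{(t)}=t^N\rho(t\,\cdot)$ satisfy
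\[
I(\rho^{(t)})=t^pI(\rho),\qquad D(\rho^{(t)})=t^sD(\rho).
\]
We shall need the following Gagliardo-Nirenberg inequality; compare \cite[Section 2.1]{BC}.

\begin{lemma}\label{GN}
If $p<s<2p$, then $S:=\inf_{\rho\in\PP}I(\rho)D(\rho)^{-p/s}$ is positive and finite.
\end{lemma}

\begin{proof}
Let $q=\frac N{N-p}$ and $r=\frac N{N-p+1}$, so that $\frac1q=\frac1r-\frac1N$ and $\frac1r=\frac1p+\frac1{\g q}$. Suppose that $\Delta\rho+\dv(\rho a)=0$. The Sobolev, Calder\'on-Zygmund and H\"older inequalities give
\[
\|\rho\|_q\le C\|\nabla\rho\|_r\le C\|\rho a\|_r\le C\Big(\int\rho|a|^p\Big)^{1/p}\|\rho\|_q^{1/\g}.
\]
Thus $\|\rho\|_q\le CI(\rho)$. By \eqref{hls} and interpolation with $\|\rho\|_1=1$, we have $D(\rho)\le C\|\rho\|_q^{s/p}$. So $S>0$, and $S<\infty$ because $I(\rho^\circ)<\infty$.
\end{proof}

\subsection{Local estimates}

The operator $\HH$ is convex, and for $C^2$ functions
\begin{equation}\label{touch}
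\HH[v](x)\ge\HH[u](x)\quad\text{whenever $v-u$ has a local maximum at $x$.}
\end{equation}

\begin{lemma}\label{local}
Let $u\in C^2(B_r(x_0))$ satisfy $|\HH[u]|\le Ar^{-p}$. Then in $B_{r/2}(x_0)$
\[
|\nabla u|\le Cr^{1-p},\qquad[\nabla u]_{C^{0,1/2}}\le Cr^{\frac12-p}.
\]
Let moreover $0\le m\in W^{1,2}(B_r(x_0))$ solve $\Delta m+\dv(ma_u)=0$. Then $m$ is of class $C^1$, it is positive or identically zero, and in $B_{r/2}(x_0)$
\[
m\le Cr^{-N}\int_{B_r(x_0)}m,\qquad|\nabla m|\le\frac Cr\,m .
\]
The constant $C$ depends only on $N,\g,A$.
\end{lemma}

\begin{proof}
Passing to $r^{p-2}u(x_0+r\,\cdot)$ and $m(x_0+r\,\cdot)$, we may take $r=1$. The interior gradient bound is the Bernstein estimate of \cite[Theorem A.1]{LL89}, in the form used in the proof of \cite[Theorem 2.5]{CC}. It yields interior bounds for $\Delta u$, hence for the H\"older norms of $\nabla u$ and $a_u$. The statements on $m$ follow from the Harnack inequality and the interior $C^{1,\theta}$ estimates for equations in divergence form \cite[Theorem 8.20 and Section 8.11]{GT}.
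\end{proof}

\begin{lemma}\label{barrier}
Let $0\le u\in C^2(\R^N)$ and $r\ge1$. If $\HH[u]\ge G$ in $B_r(x)$ for a constant $G\ge1/A$, then $u(x)\ge c\,rG^{1/\g}$, with $c=c(N,\g,A)$.
\end{lemma}

\begin{proof}
For small $c$, the function $v(z)=c\,rG^{1/\g}(1-|z-x|^2/r^2)$ satisfies $\HH[v]\le2NcG^{1/\g}+(2c)^\g G<G$ in $B_r(x)$. By \eqref{touch}, $v-u$ attains its maximum on $\partial B_r(x)$, where it is nonpositive.
\end{proof}

\subsection{The system with a frozen coupling}

Let $V$ satisfy \eqref{V}. For $\e\in[0,1]$ set $V_\e(x)=\e^pV(\e x)$, so that $V_1=V$ and $V_0\equiv0$. Uniformly in $\e\in[0,1]$ and $F\ge1$,
\begin{equation}\label{weight}
c\,(F+\e^{p+b}|x|^b)\le F+V_\e(x)\le C(F+\e^{p+b}|x|^b).
\end{equation}
In particular, the values of $F+V_\e$ on any ball of radius $1$ are comparable. We call $f$ \emph{admissible} if it is nonnegative, bounded and locally H\"older continuous. For such $f$ we consider
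\begin{equation}\label{frozen}
\HH[u]+\la=V_\e-f,\qquad\Delta m+\dv(ma_u)=0\qquad\text{in }\R^N.
\end{equation}
A solution is required to satisfy $u\in C^2$, $0\le m\in X\cap W^{1,2}_{loc}$, $m\not\equiv0$ and $V_\e m\in L^1$. By Lemma \ref{local}, $m$ is then positive and $C^1$. By \eqref{riesz}, a classical solution of \eqref{mfg} solves \eqref{frozen} with $f=K*m$ and $\e\in\{0,1\}$.

\begin{lemma}\label{dual}
Let $(u,\la)\in C^2(\R^N)\times\R$ solve the first equation of \eqref{frozen}. For all $0\le\rho\in X$ with $V_\e\rho\in L^1$,
\begin{equation}\label{ineq}
\la\int\rho\le I(\rho)+\int(V_\e-f)\rho .
\end{equation}
If $(u,m,\la)$ solves \eqref{frozen}, then equality holds for $\rho=m$, and $pI(m)=\int m|\nabla u|^\g=\int m\Delta u$. All solutions of \eqref{frozen} have the same $\la$ and the same $\nabla u$.
\end{lemma}

\begin{proof}
Let $\omega=1+V_\e$. Lemma \ref{local} with $r=\omega(x)^{-1/p}$ and \eqref{weight} give $|\nabla u|\le C\omega^{1/\g}$, $|\Delta u|\le C\omega$ and $|u|\le C(1+|x|)\omega^{1/\g}$. Suppose that $\Delta\rho+\dv(\rho a)=0$ and $\int\rho|a|^p<\infty$, and test this equation with $\chi_Ru$. The terms containing derivatives of $\chi_R$ are bounded by $C\int_{|x|>R}\rho(1+|a|)\omega^{1/\g}$, which tends to $0$. Hence $\int\rho\Delta u=\int\rho\,a\cdot\nabla u$, and by Young's inequality
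\[
\int(\la-V_\e+f)\rho=\int\rho\Big(a\cdot\nabla u-\frac1\g|\nabla u|^\g\Big)\le\frac1p\int\rho|a|^p .
\]
Equality holds if and only if $a=a_u$ almost everywhere on $\{\rho>0\}$. This proves the first two assertions. Given two solutions, we use each density as $\rho$ for the other solution. We find that the multipliers agree, and then that the drifts agree.
\end{proof}

The next lemma uses powers of $u$ as Lyapunov functions, as in \cite{CC,BC}. What matters here is that the constant does not depend on $\e$, $F$, $R$ or $y$.

\begin{lemma}\label{tail}
Let $F,R,A\ge1$, $y\in\R^N$ and $\omega=F+V_\e$. Let $u\in C^2(\R^N)$ be coercive, and let $m$ be a probability density with $\Delta m+\dv(ma_u)=0$. Assume that
\[
|\HH[u]|\le A\omega\ \text{ and }\ \omega\le AF\Big(1+\frac{|x-y|}R\Big)^b\ \text{ in }\R^N,\qquad\HH[u]\ge\frac\omega A\ \text{ in }\R^N\setminus B_R(y).
\]
Then $\int(1+|x-y|/R)^k\,m\le C(k,A)$ for every $k\ge0$.
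\end{lemma}

\begin{proof}
Normalize $\min u=0$. At a minimum point $\HH[u]\le0$, so this point lies in $B_R(y)$. Lemma \ref{local} gives $|\nabla u|\le C\omega^{1/\g}$, whence $u\le CRF^{1/\g}$ in $B_{2R}(y)$. Lemma \ref{barrier}, with $r=|x-y|/2$ and with $r=1$, gives
\begin{equation}\label{ulow}
u(x)\ge c\,|x-y|F^{1/\g}\quad\text{and}\quad u(x)\ge c\,\omega(x)^{1/\g}\qquad\text{if }|x-y|\ge2R .
\end{equation}
Let $\LL=\Delta-a_u\cdot\nabla$, and let $k\ge2$ be an integer. Since $\LL u=-\HH[u]-\frac1p|\nabla u|^\g$,
\[
\LL(u^k)\le-ku^{k-1}\HH[u]+k(k-1)u^{k-2}|\nabla u|^2 .
\]
Put $\Theta=C_0RF^{1/\g}$, with $C_0=C_0(k,A)$ large.

On $\{u\ge\Theta\}$ we have $|x-y|\ge2R$. By \eqref{ulow} and $\omega\ge1$, there
\[
\frac{|\nabla u|^2}u\le C\omega\,\frac{\omega^{(2-\g)/\g}}u\le C\omega\,u^{-\min\{1,\g-1\}}\le\frac\omega{2Ak},
\]
and so $\LL(u^k)\le-A^{-1}Fu^{k-1}$. On $\{u\le\Theta\}$ we have $|x-y|\le CR$ by \eqref{ulow}, hence $\omega\le CF$. As $F^{2/\g}\le F\Theta$, we get $\LL(u^k)\le CF\Theta^{k-1}$ there. Altogether
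\[
\LL(u^k)\le F\big(C\Theta^{k-1}-A^{-1}u^{k-1}\big)\qquad\text{in }\R^N.
\]
Let $\zeta_n$ be smooth, concave, nondecreasing and eventually constant, with $\zeta_n(t)=t$ on $[0,n]$. Then $\zeta_n(u^k)$ is constant outside a compact set, so $0=\int m\,\LL(\zeta_n(u^k))\le\int m\,\zeta_n'(u^k)\LL(u^k)$. Letting $n\to\infty$ we obtain $\int(u/\Theta)^{k-1}m\le C$. We conclude by the first inequality in \eqref{ulow}.
\end{proof}

\begin{prop}\label{best}
Let $\e\in(0,1]$, let $f$ be admissible, and set $F=1+\|f\|_\infty$ and $\omega=F+V_\e$. Then \eqref{frozen} has a solution with $\int m=1$, unique up to adding a constant to $u$. We write $m=T_\e f$ and $\la=\Lambda_\e(f)$.
\begin{itemize}
\item[i)] With constants independent of $\e$ and $f$, we have $-\|f\|_\infty\le\la\le C$, $|\nabla m|\le C\omega^{1/p}m$ and, for all $k\ge0$,
\begin{equation}\label{point}
m(x)\le C\omega(x)^{N/p}\int_{B_{r(x)}(x)}m\le C_k\,\omega(x)^{N/p}\Big(\frac F{\omega(x)}\Big)^k,\qquad r(x)=\omega(x)^{-1/p}.
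\end{equation}
In particular $\|T_\e f\|_\infty\le CF^{N/p}$.
\item[ii)] For fixed $\e$, the map $T_\e$ is continuous from the uniform norm to $X$, and it sends uniformly bounded sets to relatively compact sets. The map $\Lambda_\e$ is $1$-Lipschitz.
\item[iii)] $\limsup_{\e\to0}\Lambda_\e(f)\le I(\rho)-\int f\rho$ for every $\rho\in\PP$.
\end{itemize}
\end{prop}

\begin{proof}
By \cite[Theorem 2.7]{CC} (see also \cite[Section 2.3]{BC}), the first equation has a solution $(u,\la)$ with $u\in C^2$ and $u\ge c|x|^{1+b/\g}-C$, where the constants depend on $\e$ and $f$. Thus $u\to+\infty$ and $\LL u\le\la+f-V_\e\to-\infty$ at infinity. By Khasminskii's criterion \cite[Sections 2.4 and 4.1]{BKRS}, the second equation then has exactly one probability solution $m$, and $m\in W^{1,2}_{loc}$. The estimates below show that $m\in X$ and $V_\e m\in L^1$. Uniqueness follows from Lemma \ref{dual}.

i) The lower bound for $\la$ is read at a minimum point of $u$. The upper bound is \eqref{ineq} with $\rho=\rho^\circ$. Hence $|\HH[u]-\omega|\le CF$. Define $R\ge1$ by $\e^{p+b}R^b=C_0F$, with $C_0$ a large constant. By \eqref{weight}, Lemma \ref{tail} applies with $y=0$ and with $A$ independent of $\e$ and $f$. It gives $\int(\omega/F)^km\le C_k$. The pointwise bounds now follow from Lemma \ref{local} in $B_{r(x)}(x)$. For the last assertion take $k=N/p$.

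ii) If $\e$ is fixed and $F$ is bounded, i) gives $m+|\nabla m|\le C(1+|x|)^{-N-1}$, which implies compactness. Let $f_n\to f$ uniformly, and normalize $u_n(0)=0$. Along a subsequence $\la_n$ converges, $m_n$ converges in $X$, and $u_n$ converges in $C^1_{loc}$ by Lemma \ref{local}. The limit $u$ has a locally H\"older Laplacian, so it is $C^2$. The limit triple solves \eqref{frozen}, and uniqueness gives the continuity of $T_\e$. The claim on $\Lambda_\e$ follows from Lemma \ref{dual}.

iii) Take $\e_n\to0$ realizing the upper limit $\la_0$. Since $V_{\e_n}\to0$ locally uniformly, the argument in ii) produces $u\in C^2(\R^N)$ with $\HH[u]+\la_0=-f$. Apply \eqref{ineq} with $\e=0$.
\end{proof}

Under \eqref{V}, every classical solution of \eqref{mfg} satisfies $m=M\,T_1(K*m)$, and $u$ is the function found above. So the final assertions of Theorem \ref{Tex} are proved.

\section{Pohozaev identity and nonexistence results}\label{sec3}

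For $W\equiv0$, the following identity is a form of the one in \cite[Section 3]{BC}. We need a version that allows an error in the coupling and does not differentiate $V$.

\begin{prop}\label{poho}
Let $(u,m,\la)$ solve \eqref{frozen}, and set $W=V_\e-f+K*m$. Assume that $\e>0$ or that $W\equiv0$. Then, for every $y\in\R^N$,
\[
pI(m)-\frac s2D(m)=-\int W\dv\big((x-y)m\big).
\]
\end{prop}

\begin{proof}
The field $J=\nabla m+ma_u$ is continuous and divergence free. Let $Y\in C_c^\infty(\R^N;\R^N)$. We integrate by parts, sum over repeated indices, and use $\int J\cdot\nabla(Y\cdot\nabla u)=0$:
\begin{align*}
\int(V_\e-f)\dv(mY)&=\int\HH[u]\dv(mY)=-\int J_i\,\partial_{ij}u\,Y_j-\int m\,\partial_{ij}u\,\partial_iY_j\\
&=\int(J_i\,\partial_ju+\partial_iu\,\partial_jm)\,\partial_iY_j+\int m\nabla u\cdot\nabla\dv Y .
\end{align*}
Replacing $K$ by $(|x|^2+\tau)^{-s/2}$, symmetrizing, and letting $\tau\to0$, we also get
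\[
\int(K*m)\dv(mY)=\frac s2\iint\frac{(Y(x)-Y(z))\cdot(x-z)}{|x-z|^{s+2}}\,m(x)m(z)\,dx\,dz .
\]
Take $Y=\chi_R(x)(x-y)$ and let $R\to\infty$. These fields are uniformly Lipschitz, and $\nabla\dv Y\to0$ uniformly. Moreover $(m+|\nabla m|)|\nabla u|$ is integrable, by Lemma \ref{local} if $\e=0$ and by Proposition \ref{best} if $\e>0$. The second expression tends to $\frac s2D(m)$. By Lemma \ref{dual}, the first tends to
\[
2\int\nabla m\cdot\nabla u+\int m|\nabla u|^\g=-2\int m\Delta u+pI(m)=-pI(m).
\]
Adding the two limits gives the identity.
\end{proof}

\subsection{The system without potential}

We record a computation that will be used twice. If $u\in C^2(\R^N)$ is radial and $u'(r)>0$ for $r>0$, then $\xi(r)=r\,u'(r)^{\g-1}/\g$ satisfies
\begin{equation}\label{ode}
(p-1)\,r\xi'=\xi\big(\xi-(N-p)\big)-\g^{1-p}\xi^{2-p}r^p\,\HH[u].
\end{equation}
We set $\kappa=\g(N-p)$, and note that
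\begin{equation}\label{kappa}
\kappa>N\iff N>p^2 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{Tfree}: necessity]
Let $(u,m,\la)$ be a classical solution with $V\equiv0$, and let $f=K*m$. Lemma \ref{dual} and Proposition \ref{poho} give
\[
\la M=I(m)-D(m)=\Big(\frac s{2p}-1\Big)D(m).
\]
Using the dilations of $\rho^\circ$ in \eqref{ineq}, we get $\la\le t^pI(\rho^\circ)$ for all $t>0$, so $\la\le0$. Therefore $s\le2p$, as in \cite{BC}.

Assume from now on that $s=2p$. Then $\la=0$ and $\HH[u]=-f$. If $p\le2$, that is $\g\ge2$, then $N>2p\ge p^2$ and there is nothing to prove. So let $p>2$. We show that $u$ is bounded and that $N>p^2$. The constants below depend on the solution.

\emph{Step 1: decay.} The function $Q=m^{1/(N-p)}+f^{1/p}$ is positive, bounded and continuous. We claim that $|x|Q(x)$ is bounded, and use a point selection as in \cite{PQS}. Suppose that $|x_n|Q(x_n)\to\infty$. Let $z_n$ maximize $(\frac12|x_n|-|x-x_n|)Q(x)$ on $B_{|x_n|/2}(x_n)$, and put $r_n=1/Q(z_n)$ and $B^n=B_{r_n}(z_n)$. For large $n$, the ball $B^n$ lies in $\{|x|\ge|x_n|/2\}$, and $Q\le2/r_n$ on it. Since $m\in L^{N/(N-p)}$, Lemma \ref{local} and H\"older's inequality give
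\[
m\le Cr_n^{p-N}\|m\|_{L^{N/(N-p)}(B^n)}=o(r_n^{p-N})\qquad\text{in }B_{r_n/2}(z_n).
\]
If $x\in B^n$ and $|z-z_n|\ge r_n/2$, then $|z-x|\le3|z-z_n|$. Also $f\in L^{N/p}$ by \eqref{hls}. Hence
\[
f(z_n)\le Cr_n^{N-2p}\sup_{B_{r_n/2}(z_n)}m+3^s\inf_{B^n}f\le o(r_n^{-p})+Cr_n^{-p}\|f\|_{L^{N/p}(B^n)}=o(r_n^{-p}).
\]
So $r_nQ(z_n)\to0$, a contradiction.

Thus $f\le C|x|^{-p}$. Lemma \ref{local} in $B_{|x|/2}(x)$ gives $|\nabla u|\le C|x|^{1-p}$ and $m\le C|x|^{-N}$. Splitting the integral that defines $f(x)$ at distance $|x|/2$ from $x$, we get $f\le C|x|^{-2p}$. Since $p>2$, the function $u$ has a finite limit at infinity, which we take to be $0$. As $u$ is subharmonic, we have in summary
\begin{equation}\label{decay}
-C|x|^{2-p}\le u\le0,\qquad|\nabla u|\le C|x|^{1-p},\qquad0<f\le C|x|^{-2p}.
\end{equation}

\emph{Step 2: $u$ is almost radial.} For small $c_0>0$, the function $Z=-c_0|x|^{2-p}$ satisfies $\HH[Z]=-c_1|x|^{-p}$ away from the origin, with
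\[
c_1=c_0(p-2)(N-p)-\tfrac1\g\big(c_0(p-2)\big)^\g>0 .
\]
Given a unit vector $\nu$ and $t>0$, let $\Sigma_t=\{x\cdot\nu>t\}$, and let $x^t$ be the reflection of $x$ across $\partial\Sigma_t$. Put $\tau=C_1t^{-p}$, where $C_1$ is a large constant and $t$ is so large that $\tau<1$. Let $v(x)=(1-\tau)u(x^t)+\tau Z(x)$. By convexity and \eqref{decay},
\[
\HH[v]\le-\tau c_1|x|^{-p}<-f=\HH[u]\qquad\text{in }\Sigma_t .
\]
By \eqref{touch}, $v-u$ has no local maximum in $\Sigma_t$. It vanishes at infinity, and on $\partial\Sigma_t$ it equals $\tau(Z-u)\le Ct^{2-2p}$. So $v-u\le Ct^{2-2p}$ in $\Sigma_t$. Since $u\le0$ and $\tau|Z|\le Ct^{2-2p}$ there, we obtain
\begin{equation}\label{refl}
u(x^t)\le u(x)+Ct^{2-2p}\qquad\text{in }\Sigma_t .
\end{equation}
Let $|x|=|z|=r$ be large, and take $t=r^{1/2}$. If $|x-z|\le2t$, then $u(z)\le u(x)+Ctr^{1-p}$ by \eqref{decay}. Otherwise choose $\nu=(x-z)/|x-z|$. Then $x\in\Sigma_t$ and $x^t=z+2t\nu$, so \eqref{decay} and \eqref{refl} give $u(z)\le u(x)+Ctr^{1-p}+Ct^{2-2p}$. In both cases $u(z)-u(x)\le Cr^{\frac32-p}$. Hence the average $\bar u$ of $u$ over all rotations satisfies
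\[
|u-\bar u|\le C|x|^{\frac32-p}\qquad\text{for large }|x| .
\]

\emph{Step 3: a sharp bound for the drift.} Let $r=|x|$ be large. By Lemma \ref{local}, the $C^{0,1/2}$ seminorm of $\nabla(u-\bar u)$ on $B_{r/4}(x)$ is at most $Cr^{\frac12-p}$. Difference quotients with step $\ell=r^{2/3}$ give
\[
|\nabla u(x)-\nabla\bar u(x)|\le C\big(\ell^{-1}r^{\frac32-p}+\ell^{1/2}r^{\frac12-p}\big)\le Cr^{1-p}\,r^{-1/6}.
\]
By Jensen's inequality $\HH[\bar u]<0$. In particular $\Delta\bar u>0$, so $\bar u'>0$ for $r>0$. By \eqref{ode}, the function $\xi$ associated with $\bar u$ satisfies $(p-1)r\xi'\ge\xi(\xi-(N-p))$. If $\xi$ exceeded $N-p$ somewhere, it would blow up at a finite radius. Hence $\bar u'\le(\kappa/r)^{p-1}$, and
\[
|a_u|=|\nabla u|^{\frac1{p-1}}\le\frac\kappa r+Cr^{-7/6}\qquad\text{for large }r .
\]

\emph{Step 4: conclusion.} Let $\bar m(r)>0$ be the mean of $m$ over $\partial B_r$. The flux of $\nabla m+ma_u$ through $\partial B_r$ vanishes, so $\bar m'\ge-(\kappa/r+Cr^{-7/6})\,\bar m$ for large $r$. Therefore $\bar m(r)\ge cr^{-\kappa}$. Since $m$ is integrable, $\kappa>N$, and \eqref{kappa} gives $N>p^2$.
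\end{proof}

\subsection{Large masses}

\begin{proof}[Proof of Theorem \ref{Tlarge}]
Let $(u,m,\la)$ be a classical solution. Set $f=K*m$ and $g=\HH[u]=V-f-\la$.

i. The function $t\mapsto\int Vm^{(t)}=\int V(x/t)\,m$ is nonincreasing. Its derivative at $t=1$ is $\int V\dv(xm)$. So Proposition \ref{poho} gives $I(m)\ge\frac s{2p}D(m)\ge D(m)$, and by Lemma \ref{dual}
\begin{equation}\label{lapos}
\la M=I(m)+\int Vm-D(m)\ge\int Vm\ge0 .
\end{equation}
On the other hand, \eqref{ineq} gives $\la+\int f\rho^\circ\le C_0$, with $C_0$ independent of the solution. Thus $\int Vm\le C_0M$. By \eqref{V}, at least half of the mass lies in a fixed ball $B_{R_0}$. Then $f\ge\frac M2(R_0+1)^{-s}$ in $B_1$. Since $\la\ge0$, we conclude that $M\le2C_0(R_0+1)^s$.

ii. Suppose that $m$ is radial and nonincreasing. Then so is $f$, and $g$ is radial and nondecreasing. By uniqueness $u$ is radial. The field $\nabla m+ma_u$ is radial and divergence free, so it vanishes.

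Choose $R$ with $\int_{B_R}m=M/2$. Let $\phi\ge0$ be smooth, with $\phi=0$ in $B_{R/2}$, $\phi=1$ outside $B_R$ and $|\nabla\phi|\le C/R$. By Young's inequality,
\[
\int g\,\phi^pm=\int m\Big(p\phi^{p-1}\nabla\phi\cdot\nabla u-\frac1p\phi^p|\nabla u|^\g\Big)\le CR^{-p}M .
\]
Hence $g(R/2)\le CR^{-p}$. Using in \eqref{ineq} the dilation of $\rho^\circ$ with $t=1/r$, we also find $g(r)\ge-Cr^{-p}$ for all $r>0$. By \eqref{V}, we can fix $\sigma\in(0,\frac14]$, depending only on $C_V$ and $b$, such that $V(R/2)-V(\sigma R)\ge cR^b-C$. Then
\begin{equation}\label{incr}
\big[V(R/2)-V(\sigma R)\big]+\big[f(R/4)-f(R/2)\big]\le g(R/2)-g(\sigma R)\le CR^{-p}.
\end{equation}
Both brackets are nonnegative, so $R\le C$.

To bound the second bracket from below, write $m=\int_0^\infty|B_t|^{-1}\mathbf 1_{B_t}\,d\mu(t)$, where $\mu$ is a positive measure of mass $M$. From $M/2\le\mu((0,4R])+4^{-N}M$ we get $\mu((0,4R])\ge M/4$. Each function $k_t=|B_t|^{-1}K*\mathbf 1_{B_t}$ is radial and strictly decreasing. The quantity $k_t(1/4)-k_t(1/2)$ is continuous in $t$ and has a positive limit as $t\to0$, so its infimum over $(0,4]$ is positive. By scaling, $f(R/4)-f(R/2)\ge cMR^{-s}$. Now \eqref{incr} gives $M\le CR^{s-p}\le C$, because $s\ge p$.

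It remains to prove that for $\g=2$ the density is always radial and nonincreasing. We use moving planes, as was done for constant potentials in \cite{MZ}. Note that $N>s\ge2$. By uniqueness $m$ is a multiple of $e^{-u}$, so $v=\sqrt m$ solves $-2\Delta v+gv=0$. Fix a unit vector $\nu$, define $\Sigma_t$ and $x^t$ as above, and write $v^t(x)=v(x^t)$, and similarly for other functions. For $t>0$ we have $V^t\le V$ in $\Sigma_t$, and there
\begin{gather}
(-2\Delta+g)(v-v^t)=(V^t-V+f-f^t)\,v^t,\label{mp1}\\
(f-f^t)(x)=\int_{\Sigma_t}\big(K(x-z)-K(x^t-z)\big)\big(v^2-(v^t)^2\big)(z)\,dz.\label{mp2}
\end{gather}
The kernel in \eqref{mp2} lies between $0$ and $K(x-z)$. Test \eqref{mp1} with $w_t=(v-v^t)^+\mathbf 1_{\Sigma_t}$. By \eqref{hls} and H\"older's inequality,
\[
\int\big(2|\nabla w_t|^2+gw_t^2\big)\le2D(vw_t)\le C\|v\|_{2N/\al}^2\|w_t\|_2^2 .
\]
So $\int(|\nabla w_t|^2+Vw_t^2)\le C\int w_t^2$, with $C$ independent of $t$. As $V$ is coercive, at least half of $\int w_t^2$ comes from a fixed ball $B$. Sobolev's inequality then gives
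\begin{equation}\label{alt}
w_t\equiv0\qquad\text{or}\qquad|\{w_t>0\}\cap B|\ge c .
\end{equation}
In particular $w_t\equiv0$ for large $t$.

Let $t_0\ge0$ be the least number such that $w_t\equiv0$ for all $t>t_0$, and suppose that $t_0>0$. Then $v\le v^{t_0}$ in $\Sigma_{t_0}$, and by \eqref{mp2} the right side of \eqref{mp1} is nonpositive. If $v\equiv v^{t_0}$, then $V\equiv V^{t_0}$. So $V(r)=V(r-2t_0)$ for $r>2t_0$, which contradicts coercivity. The strong maximum principle therefore gives $v<v^{t_0}$ in $\Sigma_{t_0}$. It follows that $|\{w_t>0\}\cap B|\to0$ as $t\to t_0$. By \eqref{alt}, $w_t\equiv0$ for $t$ near $t_0$, a contradiction. Hence $t_0=0$ for every $\nu$. This means that $v(x)\le v(z)$ whenever $|x|>|z|$, and the proof is complete.
\end{proof}

\section{Existence of classical solutions}\label{sec4}

\subsection{A solution for every exponent}

\begin{proof}[Proof of Theorem \ref{Tex}, i]
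By Proposition \ref{best}, there is $C_0$ such that $\|T_1f\|_\infty\le C_0F^{N/p}$ whenever $1+\|f\|_\infty\le F$. The set
\[
\mathcal A_F=\{\rho\in\PP:\|\rho\|_\infty\le C_0F^{N/p}\}
\]
is nonempty, closed and convex in $X$. By \eqref{riesz}, $\|K*\rho\|_\infty\le C_1F^{s/p}$ on $\mathcal A_F$. So $\rho\mapsto T_1(MK*\rho)$ sends $\mathcal A_F$ into itself as soon as
\[
1+C_1MF^{s/p}\le F .
\]
If $s<p$, this holds for any $M$ when $F$ is large. If $s\ge p$, it holds for $F=2$ and $M<M_0:=2^{-s/p}/C_1$. The map is continuous with relatively compact image, so by Schauder's theorem \cite[Corollary 11.2]{GT} it has a fixed point $\rho$. Then $m=M\rho$, with the corresponding $u$ and $\la$, is a classical solution. It satisfies $\la\ge1-F$.
\end{proof}

\subsection{The second solution}

In this subsection $p<s<2p$. We add $1$ to $V$ and to $\la$, which does not affect the limit in Theorem \ref{Tex}. Then $V$ is comparable with $(1+|x|)^b$. Hence, uniformly in $\e\in(0,1]$,
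\begin{equation}\label{Vdoub}
V_\e(x)\le CV_\e(z)(1+|x-z|)^b,\qquad V_\e(tx)\le CV_\e(x)\quad\text{for }0\le t\le2 .
\end{equation}
For $M\le1$ let $\e=M^{1/(s-p)}$, and define
\[
\F:\PP\to\PP,\qquad\F\rho=T_\e(K*\rho).
\]
This map is continuous in $X$ and sends bounded sets to relatively compact sets. If $m=\F m$ and $(u,m,\la)$ is the corresponding solution of \eqref{frozen}, then
\begin{equation}\label{unscale}
\big(\e^{2-p}u(\cdot/\e),\ M\e^{-N}m(\cdot/\e),\ \e^{-p}\la\big)
\end{equation}
is a classical solution of \eqref{mfg}. All the constants below are independent of $\e$.

Let $\theta=p/s\in(\frac12,1)$, and let $S$ be as in Lemma \ref{GN}. The function $\psi(d)=Sd^\theta-d/2$ is strictly concave. Its maximum point $d_*$ is given by $\theta Sd_*^{\theta-1}=\frac12$. We set
\[
c_*=\psi(d_*),\qquad\la_*=Sd_*^\theta-d_*=\Big(\frac1{2\theta}-1\Big)d_*<0 .
\]
For $\rho\in\PP$ let $P(\rho)=\int V_\e\rho$. We define the \emph{excess} and the \emph{energy} by
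\[
e(\rho)=\big[I(\rho)-SD(\rho)^\theta\big]+P(\rho),\qquad\E(\rho)=I(\rho)+P(\rho)-\tfrac12D(\rho)=\psi(D(\rho))+e(\rho).
\]
Both terms of the excess are nonnegative. In particular $\E\ge c_*$ on $\{D=d_*\}$.

\begin{lemma}\label{descent}
Let $\rho\in\PP$ have finite energy. For every $\mu$ on the segment from $\rho$ to $\F\rho$,
\[
\E(\mu)\le\E(\rho)-\tfrac12D(\mu-\rho).
\]
If $\E(\rho)<c_*$, then $D(\rho)-d_*$ and $D(\F\rho)-d_*$ have the same sign.
\end{lemma}

\begin{proof}
By Lemma \ref{dual}, $\F\rho$ minimizes on $\PP$ the convex functional $\ell=I+P-D(\cdot,\rho)$. So $\ell(\mu)\le\ell(\rho)$ on the segment. The inequality follows from the identity $\E(\mu)=\ell(\mu)+\frac12D(\rho)-\frac12D(\mu-\rho)$. If $\E(\rho)<c_*$, the segment cannot meet $\{D=d_*\}$.
\end{proof}

\begin{lemma}\label{contract}
There is $L_0$ with the following property. If $\rho\in\PP$, $0<t\le2$, $m=T_\e(tK*\rho)$ and $D(\rho),D(m)\le2d_*$, then $\|m\|_\infty\le\frac12\|\rho\|_\infty+L_0$.
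\end{lemma}

\begin{proof}
From the definition of $D$, $\int_{B_r(x)}\rho\le(2r)^{s/2}D(\rho)^{1/2}\le Cr^{s/2}$, and the same holds for $m$. Summing over dyadic annuli, we get $K*\rho\le C\|\rho\|_\infty r^{N-s}+Cr^{-s/2}$ for all $r>0$. Optimizing in $r$,
\[
F:=1+\|tK*\rho\|_\infty\le C(1+\|\rho\|_\infty)^{\frac s{2N-s}} .
\]
Fix $\tau>0$ with $(1+\tau)s<2p$, and let $\omega=F+V_\e$. The first inequality in \eqref{point} gives $m\le C\omega^{(2N-s)/(2p)}$, and we use it where $\omega\le F^{1+\tau}$. Elsewhere $F/\omega\le\omega^{-\tau/(1+\tau)}$, and \eqref{point} with a large $k$ gives $m\le C$. Therefore
\[
\|m\|_\infty\le C(1+\|\rho\|_\infty)^{\frac{(1+\tau)s}{2p}} .
\]
The exponent is less than $1$, and the claim follows.
\end{proof}

We set $L=3\cdot2^NL_0$. The next lemma provides almost optimizers for $S$ whose bound in $L^\infty$ does not depend on the accuracy.

\begin{lemma}\label{start}
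Let $\de>0$. For all small $\e$ there is $\hat\rho$ in the range of $T_\e$ such that $\|\hat\rho\|_\infty\le3L_0$ and $|D(\hat\rho)-d_*|+e(\hat\rho)\le\de$.
\end{lemma}

\begin{proof}
We may assume that $\de\le d_*/2$. Consider
\[
\Phi(\rho)=I(\rho)+P(\rho)-\sqrt{d_*D(\rho)}=j(D(\rho))+e(\rho),\qquad j(d)=Sd^\theta-\sqrt{d_*d}.
\]
Since $\theta>\frac12$, the function $j$ decreases strictly on $(0,d_*)$ and increases strictly on $(d_*,\infty)$. Also $j(d_*)=\la_*$. So there is $\de'>0$ such that $\Phi(\rho)<\la_*+\de'$ implies $|D(\rho)-d_*|+e(\rho)\le\de$.

By the definition of $S$ and a dilation, there is $\rho_0\in\PP$ with $D(\rho_0)=d_*$ and $I(\rho_0)-d_*<\la_*+\de'$. By Proposition \ref{best} iii), $\Lambda_\e(K*\rho_0)<\la_*+\de'$ for small $\e$. Define
\[
\rho_{k+1}=T_\e(t_kK*\rho_k),\qquad t_k=\sqrt{d_*/D(\rho_k)} .
\]
The Cauchy-Schwarz inequality for $D$ and Lemma \ref{dual} give $\Phi(\rho_{k+1})\le\Lambda_\e(t_kK*\rho_k)\le\Phi(\rho_k)$. Hence $\Phi(\rho_k)<\la_*+\de'$ for all $k\ge1$. Lemma \ref{contract} then applies at every step, so $\|\rho_k\|_\infty\le3L_0$ for large $k$. Take $\hat\rho=\rho_k$.
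\end{proof}

The following is a concentration-compactness statement in the sense of \cite{Lions}.

\begin{lemma}\label{conc}
For every $\sigma\in(0,1)$ there are $\de,R>0$ with the following property. If $\rho\in\PP$, $\|\rho\|_\infty\le L$, $|D(\rho)-d_*|\le\de$ and $I(\rho)\le SD(\rho)^\theta+\de$, then $\int_{B_R(y)}\rho\ge1-\sigma$ for some $y\in\R^N$.
\end{lemma}

\begin{proof}
Otherwise there are $\rho_n\in\PP$, bounded by $L$, such that $D(\rho_n)\to d_*$, $I(\rho_n)\to Sd_*^\theta$ and $\int_{B_n(y)}\rho_n<1-\sigma$ for all $y$. Choose $w_n=\rho_na_n$ with $\Delta\rho_n+\dv w_n=0$ and $\frac1p\int\rho_n|a_n|^p\to Sd_*^\theta$. The sequence $w_n$ is bounded in $L^p$.

Fix a small $\tau>0$, and let $R_0^{-s}=\tau/2$. If $K*\rho_n(x)>\tau$, then \eqref{riesz} gives $\int_{B_{R_0}(x)}\rho_n\ge c(\tau)$. So $\{K*\rho_n>\tau\}$ is covered by at most $1/c(\tau)$ balls of radius $2R_0$. We pass to a subsequence and merge the balls that stay at bounded distance. The set is then covered by balls $B_{R_1}(y_n^i)$, $i=1,\dots,k$, with $R_1$ and $k$ fixed and $|y_n^i-y_n^j|\to\infty$ for $i\ne j$.

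We may assume that $\rho_n(\cdot+y_n^i)\rightharpoonup\rho^i$ weakly-$*$ in $L^\infty$ and $w_n(\cdot+y_n^i)\rightharpoonup w^i$ weakly in $L^p$. Then $\Delta\rho^i+\dv w^i=0$ and $\int\rho^i\le1-\sigma$. The convex functional $\int|w|^p\rho^{1-p}$ is weakly lower semicontinuous on every ball. Since the centres diverge from each other, $\sum_iI(\rho^i)\le Sd_*^\theta$. Moreover $K*\rho_n(\cdot+y_n^i)\to K*\rho^i$ pointwise and boundedly. Using Lemma \ref{GN}, homogeneity and $1<1/\theta<2$, we obtain
\[
d_*\le\tau+\sum_iD(\rho^i)\le\tau+(1-\sigma)^{2-\frac1\theta}\sum_i\Big(\frac{I(\rho^i)}S\Big)^{\frac1\theta}\le\tau+(1-\sigma)^{2-\frac1\theta}d_* .
\]
This is false for small $\tau$.
\end{proof}

We come to the key estimate. Its right side is linear in the excess, whereas on the orbits considered below the excess is at most quadratic in the width of the window for $D$.

\begin{lemma}\label{rigid}
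There are $\de_1,C_1>0$ with the following property. Let $\rho\in\PP$ and $m=\F\rho$ be bounded by $L$, and set $\varrho=\|K*(m-\rho)\|_\infty$. If $|D(m)-d_*|+e(m)+\varrho\le\de_1$, then
\[
|D(m)-d_*|+|\Lambda_\e(K*\rho)-\la_*|\le C_1\big(e(m)+\varrho\big).
\]
\end{lemma}

\begin{proof}
Let $(u,m,\la)$ be the solution of \eqref{frozen} with $f=K*\rho$. By Lemma \ref{dual},
\begin{equation}\label{lam}
\la=SD(m)^\theta-D(m)+e(m)+D(m,m-\rho),\qquad|D(m,m-\rho)|\le\varrho .
\end{equation}
So $\la\le\frac34\la_*$ if $\de_1$ is small. Apply Lemma \ref{conc} to $m$, with $\sigma\le\frac12$ so small that, by \eqref{riesz}, the mass outside the ball contributes at most $|\la_*|/8$ to $K*m$. After enlarging the radius, we find $y$ and a fixed $R\ge1$ such that
\[
\int_{B_R(y)}m\ge\frac12,\qquad K*\rho\le\frac{|\la_*|}2\quad\text{outside }B_R(y),
\]
provided $\de_1$ is small. Thus $\HH[u]\ge V_\e+|\la_*|/4$ outside $B_R(y)$. Integrating the first inequality of \eqref{Vdoub} against $m(z)\,dz$ on $B_R(y)$, we also get
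\begin{equation}\label{VP}
V_\e(x)\le CP(m)(1+|x-y|)^b .
\end{equation}
Hence Lemma \ref{tail} applies with $F=1$ and a fixed $A$. Together with $|\nabla m|\le C(1+V_\e)^{1/p}m$, it gives
\[
\int(1+|x-y|)^{b+1}(m+|\nabla m|)\le C .
\]
Now use Proposition \ref{poho}, in which $W=V_\e+K*(m-\rho)$. By \eqref{VP}, $|pI(m)-\frac s2D(m)|\le C(P(m)+\varrho)$. On the other hand
\[
pI(m)-\frac s2D(m)=p\big[I(m)-SD(m)^\theta\big]+sD(m)\,\psi'(D(m)),
\]
and $|\psi'(d)|\ge c|d-d_*|$ near $d_*$. This proves the estimate for $D(m)$. The one for $\la$ follows from \eqref{lam}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Tex}, ii]
Fix a small $\eta>0$. Choose $\de\in(0,\eta^2]$ such that $\psi(d_*\pm\eta)+\de<c_*$, and such that the following hold for $\rho,m\in\PP$ with $D(m-\rho)\le2\de$:
\begin{itemize}
\item[(a)] if $|D(\rho)-d_*|\le\eta$, then $|D(m)-d_*|\le2\eta$;
\item[(b)] if $\rho$ and $m$ are bounded by $L$, then $\|K*(m-\rho)\|_\infty\le\eta^2$.
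\end{itemize}
Property (a) can be achieved because $\sqrt D$ is a norm. For (b), compare $K*(m-\rho)$ with its mean on a ball of radius $r$. By \eqref{riesz} and the Cauchy-Schwarz inequality, $|K*(m-\rho)|\le Cr^\beta+Cr^{-s/2}D(m-\rho)^{1/2}$ for all $r>0$.

\emph{Step 1: long orbits with almost constant energy.} Let $\e$ be small, and take $\hat\rho$ from Lemma \ref{start} with a sufficiently small multiple of $\de$ in place of $\de$. For $|d-d_*|\le\eta$, let $\Gamma(d)$ be the dilation of $\hat\rho$ such that $D(\Gamma(d))=d$. The dilation factor lies in $[\frac12,2]$. By \eqref{Vdoub},
\[
\|\Gamma(d)\|_\infty\le L,\qquad e(\Gamma(d))\le Ce(\hat\rho)\le\de .
\]
So $\E\le c_*+\de$ along $\Gamma$, and $\E<c_*$ at its two endpoints. The path $\Gamma$ is continuous in $X$, because $\hat\rho$ is continuous and rapidly decaying.

Let $n\ge2$. By Lemma \ref{descent}, $D(\F^n\Gamma(d))-d_*$ is negative at $d=d_*-\eta$ and positive at $d=d_*+\eta$. By continuity it vanishes at some $d_n$. Put $\rho_k=\F^k\Gamma(d_n)$ for $0\le k\le n$. Since $\E(\rho_n)\ge c_*$, Lemma \ref{descent} gives
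\begin{equation}\label{orbit}
c_*\le\E(\rho_k)\le c_*+\de,\qquad\sum_{k=0}^{n-1}D(\rho_{k+1}-\rho_k)\le2\de .
\end{equation}

\emph{Step 2: the orbits are confined.} We claim that $|D(\rho_k)-d_*|\le\eta$ and $\|\rho_k\|_\infty\le L$ for all $k\le n$. This holds for $k=0$. Assume it for some $k<n$. By \eqref{orbit} and (a), $|D(\rho_{k+1})-d_*|\le2\eta$. Lemma \ref{contract} gives $\|\rho_{k+1}\|_\infty\le L/2+L_0\le L$, so (b) applies. Moreover
\[
e(\rho_{k+1})\le c_*+\de-\psi(D(\rho_{k+1}))\le C\eta^2 .
\]
If $\eta$ is small, Lemma \ref{rigid} yields
\begin{equation}\label{close}
|D(\rho_{k+1})-d_*|+|\Lambda_\e(K*\rho_k)-\la_*|\le C\eta^2\le\eta .
\end{equation}
This proves the claim.

\emph{Step 3: passage to the limit.} By \eqref{orbit} there is $k\in\{1,\dots,n-1\}$ such that $m_n:=\rho_k$ satisfies $D(\F m_n-m_n)\le2\de/(n-1)$. Each $m_n$ is the image under $\F$ of a density bounded by $L$. So, $\e$ being fixed, a subsequence converges in $X$ to some $m\in\PP$. By continuity $\F m=m$, and by \eqref{close} $|\Lambda_\e(K*m)-\la_*|\le\eta$.

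In view of \eqref{unscale}, we have proved the following. For every small $\eta$, and all $M$ below a threshold depending on $\eta$, there is a classical solution with $|M^{p/(s-p)}\la-\la_*|\le\eta$. Letting $\eta$ tend to $0$ slowly with $M$, we obtain the family $(u_M,m_M,\la_M)$. Since $\la_M\to-\infty$, for small $M$ it differs from the solution in i.
\end{proof}

\begin{remark}\label{window}
If $s\ge2p$ and $V$ is nondecreasing along rays, every solution has $\la\ge0$, by \eqref{lapos}. If $s\le p$, then for every solution $F=1+\|K*m\|_\infty$ satisfies $F\le1+CMF^{s/p}\le1+CMF$, by Proposition \ref{best} and \eqref{riesz}. So $F\le2$ and $\la\ge-1$ for small $M$. Hence the conclusion of Theorem \ref{Tex} ii.\ fails for every $\al$ outside $(N-2\g',N-\g')$, for instance with $V=|x|^b$.
\end{remark}

\subsection{The system without potential}

\begin{lemma}\label{scalar}
Let $s\le2p$. Set $\la=-1$ if $s<2p$, and $\la=0$ if $s=2p$. The equation
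\begin{equation}\label{plap}
-p^{p-1}\dv(|\nabla v|^{p-2}\nabla v)=(K*v^p+\la)\,v^{p-1}\qquad\text{in }\R^N
\end{equation}
has a nontrivial, nonnegative, radial and nonincreasing weak solution with $\nabla v\in L^p$ and $v\in L^q$, where $q=\frac{2Np}{N+\al}$. If $s<2p$, then also $v\in L^p$.
\end{lemma}

\begin{proof}
The argument is standard (see \cite{MVS,SC}), and we include it for completeness. By \eqref{hls}, $\Psi(v)=D(|v|^p)$ is of class $C^1$ on $L^q$ and Lipschitz on bounded sets. We maximize $\Psi$ under the constraint $\int(p^{p-1}|\nabla v|^p+|v|^p)\le1$ if $s<2p$, and $\|\nabla v\|_p\le1$ if $s=2p$. By homogeneity, a multiple of a nonnegative maximizer solves \eqref{plap}. By the P\'olya-Szeg\H o and Riesz rearrangement inequalities, there is a maximizing sequence $v_n$ of nonnegative, radial, nonincreasing functions.

If $s<2p$, then $q>p$ and $q$ is subcritical for $W^{1,p}$. Since $v_n\le C|x|^{-N/p}$, Rellich's theorem shows that a subsequence converges in $L^q$. The limit is a maximizer.

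If $s=2p$, then $q=\frac{Np}{N-p}$. Let $\Psi^*$ be the supremum. By Hardy's inequality,
\[
c\le\int v_n^q\le\Big(\sup_x|x|^{\frac{N-p}p}v_n\Big)^{q-p}\int\frac{v_n^p}{|x|^p}\le C\Big(\sup_x|x|^{\frac{N-p}p}v_n\Big)^{q-p}.
\]
The problem is invariant under $v\mapsto t^{(N-p)/p}v(t\,\cdot)$, so we may assume that $v_n\ge c$ in $B_1$. Along a subsequence, $v_n$ converges weakly and almost everywhere to some $v\not\equiv0$. Put $\sigma=\|\nabla v\|_p^p\in(0,1]$. By the Brezis-Lieb lemma, $v_n^p-|v_n-v|^p\to v^p$ in $L^{q/p}$, while $|v_n-v|^p\rightharpoonup0$ in this space. Hence
\[
\Psi^*=\Psi(v)+\lim_n\Psi(v_n-v).
\]
Let $G_\tau(t)=\min\{(t-\tau)^+,1/\tau\}$. The functions $G_\tau(v_n)$ are uniformly bounded and supported in a fixed ball, so they converge to $G_\tau(v)$ in $L^q$. Also $\|\nabla(v_n-G_\tau(v_n))\|_p^p\le1-\|\nabla G_\tau(v_n)\|_p^p$. Therefore
\[
\lim_n\Psi(v_n-v)\le\Psi^*\big(1-\|\nabla G_\tau(v)\|_p^p\big)^2+C\|v-G_\tau(v)\|_q .
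\]
Letting $\tau\to0$, we get $\Psi^*\le\Psi(v)+\Psi^*(1-\sigma)^2\le\Psi^*(\sigma^2+(1-\sigma)^2)$. So $\sigma=1$, and $v$ is a maximizer.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Tfree}: sufficiency]
Let $v$ and $\la$ be as in Lemma \ref{scalar}, and let $f=K*v^p$. By \eqref{hls}, $f\in L^{2N/s}$, and $2N/s\ge N/p$.

We first note that $v\in L^r$ for all finite $r\ge q$. If $p\ge N$, this is the Sobolev embedding. If $p<N$, write $f$ as a bounded function plus a function with small $L^{N/p}$ norm, and test \eqref{plap} with $v\min\{v,k\}^{r-p}$. Letting $k\to\infty$, we see that $v\in L^r$ implies $v\in L^{rN/(N-p)}$, and we iterate. It follows that $f$ is bounded and continuous, and vanishes at infinity. By the local estimates and the Harnack inequality of \cite{Se}, $v$ is bounded, continuous and positive.

Following the transformation of \cite{C15}, we put $m=v^p$ and define a radial function $u$ by $u(0)=0$ and
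\[
u'(r)=\Big(\frac{p|v'(r)|}{v(r)}\Big)^{p-1}=v(r)^{1-p}\,r^{1-N}\int_0^r(f+\la)\,v^{p-1}\,t^{N-1}dt .
\]
The second equality is \eqref{plap} integrated over $B_r$. It shows that $v\in C^1(\R^N)$, that $u\in C^2(\R^N)$, and that
\[
\Delta u=f+\la+(p-1)\,u'\frac{|v'|}v=f+\la+\frac1\g|\nabla u|^\g .
\]
By construction $\nabla m+ma_u=0$. By Lemma \ref{local}, $|\nabla m|\le Cm$. So $(u,m,\la)$ is a classical solution as soon as $m\in L^1$.

If $s<2p$, then $m\in L^1$ by Lemma \ref{scalar}. Moreover $u\ge0$, and $\HH[u]\ge\frac12$ outside a ball. So $u$ is coercive, by Lemma \ref{barrier}.

Let $s=2p$. Then $u'>0$ for $r>0$, and \eqref{ode} holds with $\HH[u]=-f$. Since $f$ is nonincreasing and belongs to $L^{N/p}$, we have $r^pf(r)\to0$ as $r\to\infty$. Hence, for any $0<\xi_1<\xi_2<N-p$, we have $r\xi'\le-c<0$ at all large $r$ for which $\xi(r)\in[\xi_1,\xi_2]$. If $\liminf_{r\to\infty}\xi<N-p$, this forces $\xi\to0$. But $m'/m=-\g\xi/r$, so $m$ would decay more slowly than any power, which contradicts $v\in L^q$. Therefore $\liminf_{r\to\infty}\xi\ge N-p$. It follows that, for large $r$ and every $\tau>0$,
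\[
m(r)\le C_\tau r^{-\kappa+\tau},\qquad u'(r)\ge c\,r^{1-p}.
\]
By \eqref{kappa}, $m\in L^1$ if $N>p^2$. If $\g\ge2$, then $N>2p\ge p^2$, and $u$ is coercive because $p\le2$.

Finally, if $(u,m,\la)$ is a solution of mass $M$, then $(t^{p-2}u(t\,\cdot),\,t^{p+\al}m(t\,\cdot),\,t^p\la)$ is a solution of mass $t^{p-s}M$. For $s\ne p$ this gives every mass.
\end{proof}

\end{document}
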